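\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{nota}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}

\DeclareMathOperator\Br{Br}
\DeclareMathOperator\GL{GL}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\def\G{\Gamma}
\def\D{\Delta}
\def\a{\alpha}
\def\b{\beta}
\def\s{\sigma}
\def\p{\varphi}
\def\m{\mathfrak}

\begin{document}
\title[On unfaithful (LK-)representations]{On unfaithful (Lawrence-Krammer) representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The braid group on $N$ strands has a faithful representation of dimension $N(N-1)/2$, the LK-representation (LK for Lawrence-Krammer). The criterion that gives its faithfulness requires an ordered ring, and outside the spherical types it only concerns the Artin-Tits monoid. We show that neither restriction can be removed.

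Our main result applies to all representations: over a field of characteristic $p>0$, a faithful representation of the braid group on $N$ strands has dimension greater than $2^{\sqrt{N/(5p)}-1}$. We then prove, in any characteristic, that the LK-representation of parameter $q$ is unfaithful for large $N$ whenever $\Z[q]$ cannot be ordered, even if the second parameter is an indeterminate. Finally, in each affine type $\tilde A_n$ with $n\geqslant 13$, we construct LK-representations that are faithful on the monoid but not on the group.
\end{abstract}

\maketitle

\section*{Introduction}

Bigelow and Krammer proved that the braid group $\Br_N$ is linear, by showing that a representation of dimension $N(N-1)/2$ due to Lawrence is faithful \cite{B2,K,L}. Representations of the same kind, called \emph{LK-representations}, were then defined for Artin-Tits groups of small type by Cohen and Wales, Digne and Paris \cite{CW,Di,P}. Castella constructed them over an arbitrary commutative ring and classified them in the affine types \cite{Ca}.

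Their faithfulness is obtained from one criterion, recalled in subsection \ref{LK}, which has a short proof due to H\'ee \cite{H}. It leaves two questions open.

The first one concerns the ring. The criterion needs an order, because certain coefficients are shown to be non-zero by writing them as sums of positive terms, and Bigelow's proof ends in a similar way. Is the order only a device of the proofs? In positive characteristic one may also hope to replace the LK-representation by another one. As far as we know, the linearity of $\Br_N$ in positive characteristic is undecided, whereas the mapping class groups of genus at least three are known not to be linear there \cite{Bu}.

The second one concerns the non-spherical types. There, the criterion and its twisted versions \cite{Ca,Ca2,GHP} give faithfulness on the Artin-Tits monoid. Does faithfulness on the group follow?

\medskip

The aim of this paper is to answer these two questions.

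We first show that no representation of comparable size can replace the LK-representation in positive characteristic. \emph{Every faithful representation of $\Br_N$ over a field of characteristic $p>0$ has dimension greater than $2^{\sqrt{N/(5p)}-1}$} (theorem \ref{main}). So the least dimension of a faithful representation, which is at most quadratic in $N$ in characteristic zero, exceeds every polynomial in characteristic $p$.

We then return to the LK-representation of $\Br_N$, whose generators have eigenvalues $1$, $-q$ and $x$. \emph{If the ring $\Z[q]$ cannot be totally ordered, then this representation is unfaithful for large $N$, whatever $x$ is} (theorem \ref{order}). This happens for $N\geqslant 5p+10$ in characteristic $p$, and for $N\geqslant 21$ when $q=\sqrt{-1}$.

Finally we answer the second question negatively. \emph{In type $\tilde A_n$, $n\geqslant 13$, some LK-representations satisfy the criterion and are unfaithful on the group} (theorem \ref{affine}).

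\medskip

We obtain elements of the kernel from two overlapping discs which the representation treats as if they were disjoint. This principle comes from the work of Moody, Long and Paton, and Bigelow on the Burau representation \cite{Mo,LP,B1}; see also \cite{CL} for that representation in characteristic two. The new point in the first two theorems is the source of the cancellation. We cross a disc by many parallel copies of one braid. Their contributions are equal by symmetry, up to a factor that we control, and so they never have to be computed. The resulting sums of ``positive'' terms can be made to vanish when there is no order.

\medskip

The paper is organized as follows. Section \ref{Prelim} collects what we need on LK-representations and on braids. In section \ref{charp} we attach a degree to any representation of $\Br_N$ (subsection \ref{degree}), prove the cancellation lemma (subsection \ref{cancel}) and deduce the bound on the dimension (subsection \ref{bound}). Section \ref{nonorder} deals with LK-representations over rings that cannot be ordered, and section \ref{aff} with the affine case. We say in subsection \ref{final} what remains open.

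\section{Preliminaries}\label{Prelim}

\subsection{LK-representations}\label{LK}\mbox{}\medskip

We follow \cite{Ca}. Let $\G$ be a connected Coxeter graph of small type, with vertex set $I$, simple roots $\a_i$, simple reflections $s_i$ and set of positive roots $\Phi^+$. Let $B$ and $B^+$ be its Artin-Tits group and monoid, with generators $\s_i$. For $J\subseteq I$ we use the notations $B_J$ and $\Phi_J^+$, and $\D_J$ is the Garside element when $J$ is spherical. The \emph{$J$-mesh} of a positive root is the set of positive roots in its orbit under the $s_j$, $j\in J$.

Let $\m R$ be a commutative ring and let $V$ be the free $\m R$-module with basis $(e_\a)_{\a\in\Phi^+}$. The LK-representations of \cite[2.1]{Ca} depend on three units $\m b,\m c,\m d$. After dividing the generators by $\m d$ and rescaling the basis, we may assume that $(\m b,\m c,\m d)=(q,1,1)$, where $q$ is the former value of $\m{bc}/\m d^2$. We always do so, and we set $a=1-q$. Then $\s_i$ acts by
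$$\psi_i(v)=\p_i(v)+f_i(v)\,e_{\a_i},$$
where $\p_i(e_{\a_i})=0$, where $\p_i(e_\a)=e_\a$ if $(\a|\a_i)=0$, and where
$$\p_i(e_\a)=ae_\a+e_\b,\qquad \p_i(e_\b)=qe_\a\qquad\text{if }(\a|\a_i)<0\text{ and }\b=s_i(\a).$$
The linear forms $f_i$ must satisfy certain linear conditions, and are then said to form an \emph{LK-family}. In particular $\m f=f_i(e_{\a_i})$ does not depend on $i$, we have $f_i(e_{\a_j})=0$ for $j\neq i$, and $f_i(e_{\a_i+\a_j})=-a\m f$ if $m_{i,j}=3$. Hence
\begin{equation}\label{simple}
\begin{gathered}
\psi_i(e_{\a_i})=\m f e_{\a_i},\qquad \psi_i(e_{\a_j})=e_{\a_j}\ \text{ if }m_{i,j}=2,\\
\psi_i\psi_j(e_{\a_i})=qe_{\a_j}\ \text{ if }m_{i,j}=3.
\end{gathered}
\end{equation}
We get a representation $\psi$ of $B^+$. It extends to $B$ when $\m f$ is a unit, and we still denote the extension by $\psi$. We will use the two following facts.

\begin{itemize}
\item If $\G$ is spherical, there is exactly one LK-family for each $\m f\in\m R$, and its values on the basis lie in $\m f\,\Z[q^{\pm1}]$ \cite[3.2]{Ca}. For any $\G$, this applies to the restriction of an LK-family to a connected spherical subset of $I$.
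\item (\emph{Faithfulness criterion}, \cite[2.2 and 2.3]{Ca}.) Let $\K_0$ be an ordered field, let $q\in\K_0$ with $0<q<1$, and let $\m R=\K_0[x]$. If $\m f\neq0$ and all the $f_i$ take their values in $x\m R$, then $\psi$ is faithful on $B^+$.
\end{itemize}

For $J\subseteq I$, let $V_J$ be the span of the $e_\a$, $\a\in\Phi_J^+$. It is stable under $\psi_j$ for $j\in J$. On $V/V_J$ the maps $\psi_j$ and $\p_j$ coincide, so $V/V_J$ is the direct sum of the modules spanned by the $J$-meshes outside $\Phi_J^+$.

\begin{lem}\label{cyclic}
Let $J$ be connected and let $j\in J$. Then $e_{\a_j}$ generates $V_J$ under the $\psi_i$, $i\in J$. If $l\in I$ is neither in $J$ nor adjacent to $J$, then $\psi_l$ is the identity on $V_J$.
\end{lem}
\begin{proof}
The submodule generated by $e_{\a_j}$ contains every $e_{\a_i}$, $i\in J$, by \eqref{simple}. It then contains every $e_\a$, $\a\in\Phi_J^+$, by induction on the height. Moreover $\psi_l$ fixes $e_{\a_j}$ and commutes with the $\psi_i$, $i\in J$.
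\end{proof}

We call \emph{Burau module} of $\Br_m$ the module with basis $u_1,\ldots,u_m$ in which
$$\s_iu_i=au_i+u_{i+1},\qquad \s_iu_{i+1}=qu_i,\qquad \s_iu_j=u_j\quad(j\neq i,i+1).$$
Reversing the order of the generators gives an isomorphic module, since this amounts to conjugating by the Garside element. A braid is \emph{Burau-trivial} if it acts trivially on this module when $q$ is an indeterminate over $\Z$, and hence over every ring. Such a braid is pure (take $q=1$) and has exponent sum zero (take determinants). By \cite{B1}, the group $\Br_5$ contains a Burau-trivial braid other than $1$.

\begin{rem}\label{meshes}
In types $A_{N-1}$ and $\tilde A_{N-1}$ the roots are the $\varepsilon_i-\varepsilon_j+r\delta$ with $i\neq j$ in $[1,N]$, where $r=0$ in the first case and $r\in\Z$ in the second. We call $i$ and $j$ the \emph{indices} of the root, and $\a_i=\varepsilon_i-\varepsilon_{i+1}$ for $1\leqslant i<N$. Let $J=\{s,\ldots,t-1\}$ with $1\leqslant s<t\leqslant N$. The formulas for $\p_i$ show that the $J$-mesh of a positive root spans a trivial submodule of $V/V_J$ if the root has no index in $[s,t]$, and a Burau module if it has exactly one.
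\end{rem}

\subsection{Braids and discs}\mbox{}\medskip

We view $\Br_N$ as the mapping class group, with compact support, of the plane with $N$ marked points. Its elements can also be described by motions of the marked points. A \emph{disc} is a closed topological disc with no marked point on its boundary, and an \emph{$m$-disc} is a disc that contains $m$ marked points. The braids supported in an $m$-disc $D$ form a subgroup $B_D\simeq\Br_m$, whose derived subgroup we denote by $B'_D$. Two discs \emph{overlap} if their boundaries cannot be made disjoint by an isotopy of the punctured plane.

\begin{defi}
Let $D$ be an $m$-disc with $m\geqslant5$. A braid \emph{fills} $D$ if it belongs to $B_D$, is pure, has exponent sum zero and is pseudo-Anosov on $D$.
\end{defi}

\begin{lem}\label{topo}
Let $G$, $D$ and $D'$ be discs with at least five marked points each.
\begin{enumerate}
\item If $k\in B_D\setminus\{1\}$ is pure and has exponent sum zero, then its normal closure in $B_D$ contains a braid that fills $D$.
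\item Assume that $g$ fills $G$ and that $D$ and $D'$ both overlap $G$. Then for $r$ large enough, and for every braid $h$ that is the identity on $G$, the disc $g^rh(D)$ overlaps $D'$.
\item Assume that $k$ fills $D$, that $k'$ fills $D'$ and that $D$ overlaps $D'$. Then $k$ and $k'$ generate a free group of rank two.
\end{enumerate}
\end{lem}
\begin{proof}
(1) No non-trivial power of $k$ is central in $B_D$, because $B_D$ is torsion-free and its non-trivial central elements have non-zero exponent sum. So the normal closure has infinite image modulo the center. An infinite normal subgroup of an irreducible group of mapping classes contains a pseudo-Anosov element \cite[Cor.~7.13 and 7.14]{Iv}.

(2) We use the subsurface projection $\pi$ to the curve graph of $G$ \cite[Section 2]{MM2}. We have $\pi(g^rh(\partial D))=g^r\pi(\partial D)$, and the distance from this set to $\pi(\partial D')$ tends to infinity with $r$ \cite[Prop.~4.6]{MM1}. But the projections of two disjoint curves are at bounded distance from each other.

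(3) The canonical reduction system of $k$ is $\{\partial D\}$, so a braid that commutes with $k$ fixes this curve. By (2), the braid $k'$ does not fix it. Finally, two pure braids that do not commute generate a free group of rank two \cite{LM}.
\end{proof}

\subsection{Two solvability criteria}\mbox{}\medskip

In view of lemma \ref{topo}~(3), we will get elements of a kernel by showing that two braids have a solvable image.

\begin{lem}\label{solv}
Let $k$, $k'$ and $g$ be automorphisms of a vector space $V$, and set $u=k-1$.
\begin{enumerate}
\item If $(k'-1)u=0$, then the group $\langle k,k'\rangle$ is solvable.
\item If $u(g-1)u=u(g^{-1}-1)u=0$, then the group $\langle k,gkg^{-1}\rangle$ is solvable.
\end{enumerate}
\end{lem}
\begin{proof}
It suffices to find a finite invariant filtration of $V$ such that the group acts on each quotient through a cyclic group. Set $U=u(V)$.

In (1), $k'$ acts trivially on $U$ and $k$ acts trivially on $V/U$.

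In (2), set $u'=gug^{-1}$ and $Z=(g-1)(U)$. Then $u(Z)=0$. We also have $u'(Z)=0$, since $u'(g-1)u=gu(1-g^{-1})u=0$. Both $u$ and $u'$ send $V$ into $U+Z$. Finally $(u'-u)u=(g-1)u^2$ has its image in $Z$. So the two generators act trivially on $Z$ and on $V/(U+Z)$, and they act in the same way on $(U+Z)/Z$.
\end{proof}

\section{Representations in positive characteristic}\label{charp}

In this section $\K$ is a field and $V$ is an \emph{arbitrary} non-zero representation of $\Br_N$ over $\K$. We use the same symbol for a braid and for its action on $V$.

\subsection{The degree of a representation}\label{degree}\mbox{}\medskip

For a $5$-disc $E$, let $\mathcal I_E$ be the augmentation ideal of the group algebra $\K[B'_E]$. If two such discs are disjoint, the corresponding subsets of $\K[\Br_N]$ commute.

\begin{defi}
The \emph{degree} of $V$ is the largest integer $d\geqslant 0$ for which there exist pairwise disjoint $5$-discs $E_1,\ldots,E_d$ with $\mathcal I_{E_1}\cdots\mathcal I_{E_d}V\neq0$.
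\end{defi}

This is an analogue, for a single representation, of the degree of a polynomial coefficient system (see \cite{RW}).

\begin{lem}\label{dim}
If $V$ is finite-dimensional of degree $d$, then $\dim V\geqslant2^d$.
\end{lem}
\begin{proof}
We may assume that $\K$ is algebraically closed. Take $E_1,\ldots,E_d$ as in the definition, and set $H=B'_{E_1}\times\cdots\times B'_{E_d}$. The derived subgroup of $\Br_5$ is perfect \cite{GL}, so $\mathcal I_{E_i}^2=\mathcal I_{E_i}$. Hence $\mathcal I=\mathcal I_{E_1}\cdots\mathcal I_{E_d}$ is an ideal of $\K[H]$ equal to its square.

If $\mathcal I$ annihilated all the composition factors of the $H$-module $V$, then a power of $\mathcal I$, which is $\mathcal I$ itself, would annihilate $V$. So some composition factor is of the form $S_1\otimes\cdots\otimes S_d$, where each $S_i$ is a non-trivial simple $B'_{E_i}$-module. Since $B'_{E_i}$ is perfect, $\dim S_i\geqslant2$.
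\end{proof}

\subsection{The cancellation lemma}\label{cancel}\mbox{}\medskip

\begin{nota}\label{rungs}
Fix $M\geqslant1$. For $1\leqslant j\leqslant M$, the \emph{$j$-th rung} is the vertical rectangle
$$G_j=[j-\tfrac1{10},\,j+\tfrac1{10}]\times[-4,4].$$
We place five marked points in $G_1$, all of abscissa $1$: two \emph{upper} points at heights in $(3,4)$ and three \emph{lower} points at heights in $(-4,-3)$. The marked points of $G_j$ are obtained from them by translation. For $g_1\in B_{G_1}$, we denote by $g_j\in B_{G_j}$ its translate.

The \emph{rail} is the horizontal rectangle $D=[-1,M+2]\times[1,2]$. It contains at least five marked points. Each of them has abscissa less than $0$ or greater than $M+1$, and both cases occur.
\end{nota}

The rail overlaps every rung. Indeed the two boundaries form exactly four bigons, and each of these contains a marked point.

In the remainder of this section we set $D^+=[-2,M+3]\times[-11,11]$, and we assume that the marked points of $D^+$ are exactly those of the rail and of the rungs.

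\begin{lem}\label{binom}
Assume that $\K$ has characteristic $p>0$, that $V$ has degree $d$, and that $M$ is a power of $p$ with $M>d+2$. Let $V'\subseteq V$ be a subspace stable under $B_{D^+}$. Let $k\in B_D$, set $u=k-1$, and assume that $u\,\mathcal I_EV'=0$ for every $5$-disc $E\subseteq D^+\setminus D$. Then for every $g_1\in B'_{G_1}$, the braid $g=g_1\cdots g_M$ satisfies
$$u(g-1)u=0\quad\text{on }V'.$$
\end{lem}
\begin{proof}
All the identities below hold on $V'$. The discs
$$F^+=[0,M+1]\times[\tfrac52,10]\quad\text{and}\quad F^-=[0,M+1]\times[-10,-\tfrac52]$$
lie in $D^+\setminus D$. They contain $2M\geqslant6$ and $3M$ marked points respectively. The derived subgroup of a braid group is the normal closure of $\s_1\s_2^{-1}$, so $B'_{F^\pm}$ is generated by the groups $B'_E$, where $E$ runs through the $5$-discs of $F^\pm$. These groups commute with $k$. Hence the assumption gives
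\begin{equation}\label{absorb}
uc=cu=u\qquad\text{for all }c\in B'_{F^+}\times B'_{F^-}.
\end{equation}

For $S\subseteq\{1,\ldots,M\}$, set $T_S=u\,\prod_{j\in S}(g_j-1)\,u$. Then $u(g-1)u$ is the sum of the $T_S$ with $S\neq\emptyset$. By definition of the degree, $T_S=0$ if $|S|>d$.

Now let $S=\{j_1<\cdots<j_s\}$ with $1\leqslant s\leqslant d$, and consider the following motion.
\begin{itemize}
\item Raise the upper points of $G_{s+1},\ldots,G_M$ by $3$, and lower their lower points by $3$.
\item Translate $G_s,\ldots,G_1$ horizontally, in this order, onto $G_{j_s},\ldots,G_{j_1}$.
\item Move the points that were set aside horizontally, keeping their order, to the abscissas $j\notin S$. Then bring them back to their initial heights.
\end{itemize}
The upper points stay in $F^+$ and the lower points stay in $F^-$. So this motion defines a braid $c\in B_{F^+}\times B_{F^-}$, and $cg_rc^{-1}=g_{j_r}$ for $1\leqslant r\leqslant s$.

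Since $s<M$, a half-twist supported in $G_M\cap F^+$ or in $G_M\cap F^-$ commutes with $g_1,\ldots,g_s$. Multiplying $c$ on the right by powers of two such half-twists, we may assume that both components of $c$ have exponent sum zero, that is, $c\in B'_{F^+}\times B'_{F^-}$. By \eqref{absorb},
$$T_S=uc\,\prod_{r=1}^s(g_r-1)\,c^{-1}u=T_{\{1,\ldots,s\}}.$$
Therefore
$$u(g-1)u=\sum_{s=1}^d\binom Ms\,T_{\{1,\ldots,s\}}.$$
All these binomial coefficients are divisible by $p$, because $M$ is a power of $p$ greater than $d$.
\end{proof}

\subsection{The bound on the dimension}\label{bound}\mbox{}\medskip

\begin{pro}\label{induction}
Assume that $\K$ has characteristic $p>0$ and that $V$, of any dimension, has degree $d$. If $N\geqslant5p(d+1)^2$, then $V$ is not faithful.
\end{pro}
\begin{proof}
Let $M$ be the least power of $p$ greater than $d+2$. Then $M\leqslant p(d+2)$, so
$$5+5Md\leqslant5p(d+1)^2\leqslant N.$$

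Let $0\leqslant i\leqslant d$ and let $D$ be a $(5+5Mi)$-disc. At least $5(d-i)$ marked points lie outside $D$. Let $H_i(D)$ be the group of those $k\in B_D$ that act trivially on $\mathcal I_{E_1}\cdots\mathcal I_{E_{d-i}}V$, where $E_1,\ldots,E_{d-i}$ are pairwise disjoint $5$-discs disjoint from $D$. It is a normal subgroup of $B_D$. It does not depend on the choice of the $E_j$, since any two choices differ by a braid that is the identity on $D$.

We prove by induction on $i$ that $H_i(D)$ contains a non-trivial pure braid of exponent sum zero. For $i=d$ this gives the result. All discs with the same number of marked points lie in one orbit of $\Br_N$, so it suffices to treat one disc for each $i$.

For $i=0$, the definition of the degree gives $B'_D\subseteq H_0(D)$.

Assume the statement for some $i<d$. We take for $D$ the rail of notation \ref{rungs}, with $5+5Mi$ marked points. Then $D^+$ is a $(5+5M(i+1))$-disc. Choose pairwise disjoint $5$-discs $E_1,\ldots,E_{d-i-1}$ outside $D^+$, and set
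$$V'=\mathcal I_{E_1}\cdots\mathcal I_{E_{d-i-1}}V.$$
By lemma \ref{topo}~(1), some $k\in H_i(D)$ fills $D$. By definition of $H_i(D)$, the braid $k$ and the subspace $V'$ satisfy the assumptions of lemma \ref{binom}.

Choose a braid $g_1$ that fills $G_1$; it belongs to $B'_{G_1}$. Set $g=g_1\cdots g_M$. By lemma \ref{topo}~(2), after replacing $g_1$ by a power, we may assume that $g(D)$ overlaps $D$. Then $F=\langle k,gkg^{-1}\rangle\subseteq B_{D^+}$ is free of rank two, by lemma \ref{topo}~(3).

We apply lemma \ref{binom} to $g_1$ and to $g_1^{-1}$. Lemma \ref{solv}~(2) then shows that the image of $F$ in $\GL(V')$ is solvable. So some non-trivial element of $F$ belongs to $H_{i+1}(D^+)$. Like every element of $F$, it is pure and has exponent sum zero.
\end{proof}

\begin{thm}\label{main}
Let $V$ be a faithful representation of $\Br_N$ over a field of characteristic $p>0$. Then
$$\dim V>2^{\sqrt{N/(5p)}-1}.$$
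\end{thm}
\begin{proof}
We may assume that $V$ is finite-dimensional. By proposition \ref{induction}, its degree $d$ satisfies $d+1>\sqrt{N/(5p)}$. We conclude by lemma \ref{dim}.
\end{proof}

\begin{rem}
The same bound holds for every Artin-Tits group with a parabolic subgroup of type $A_{N-1}$. In particular, in characteristic $p$ and for large $n$, the LK-representations of types $A_n$ and $D_n$ and the three twisted LK-representations of type $B_n$ of \cite[4.4]{Ca} are all unfaithful. They are then unfaithful on the monoids too, since a spherical Artin-Tits group is the group of fractions of its monoid.
\end{rem}

\section{LK-representations over non-orderable rings}\label{nonorder}

In this section $\G=A_{N-1}$, so that $B=\Br_N$. We add a second rail to the previous construction, in order to weight the contributions of the rungs by powers of $q^2$.

\subsection{The projector of a disc}\label{proj}\mbox{}\medskip

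Let $\K_0$ be a field, let $q\in\K_0^\times$, and let $\psi$ be the LK-representation over $\K_0(x)$ with $\m f=x$, where $x$ is an indeterminate.

Let $J=\{1,\ldots,m-1\}$ with $2\leqslant m\leqslant N$. Set $\lambda_j=\s_j\cdots\s_2\s_1^2\s_2\cdots\s_j$, so that $\D_J^2=\lambda_1\cdots\lambda_{m-1}$. By \eqref{simple}, the braid $\lambda_1$ multiplies $e_{\a_1}$ by $x^2$, and $\lambda_j$ multiplies it by $q^2$ for $j\geqslant2$. Since $\D_J^2$ is central in $B_J$, lemma \ref{cyclic} shows that it acts on $V_J$ by the scalar $\xi_m=x^2q^{2(m-2)}$.

On $V/V_J$ we have $(\psi_j-1)(\psi_j+q)=0$ for $j\in J$. So $B_J$ acts there through the Hecke algebra of type $J$ over $\K_0$, which is finite-dimensional. Hence $\D_J^2$ is annihilated on $V/V_J$ by a non-zero polynomial over $\K_0$, and $\xi_m$ is not a root of this polynomial. It follows that $V_J$ is the $\xi_m$-eigenspace of $\psi(\D_J^2)$, and that it has a unique complement stable under this map.

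The braid $\D_J^2$ is the Dehn twist about the boundary of an $m$-disc. By conjugation, the following definition thus makes sense.

\begin{defi}
For an $m$-disc $D$ with $m\geqslant 2$, we denote by $P_D$ the spectral projector onto the $\xi_m$-eigenspace of the Dehn twist about $\partial D$. It is a polynomial in this twist.
\end{defi}

\begin{lem}\label{scalars}
Let $D$ and $D'$ be discs with at least two marked points each.
\begin{enumerate}
\item Let $c$ be given by a motion in which the marked points of $D$ are fixed and the others stay outside $D$. Let $w$ be the total winding number of the latter around $D$. Then $\psi(c)P_D=P_D\psi(c)=q^{2w}P_D$.
\item If $D$ and $D'$ are disjoint, then $P_{D'}P_D=0$.
\item If $k\in B_D$ is Burau-trivial, then $\psi(k)-1=P_D(\psi(k)-1)P_D$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $B_D=B_J$, with $J$ as above.

(1) Such braids commute with $B_J$, hence with $P_D$. They come from the braid group of an annulus, so they form the group generated by $\lambda_m$ and the $\s_j$ with $j>m$ (see \cite{KP}). We orient the plane so that $w=1$ for $\lambda_m$, and we have $w=0$ for $\s_j$. These generators multiply $e_{\a_1}$ by $q^2$ and by $1$ respectively. By lemma \ref{cyclic}, they act on $V_J$ by the same scalars.

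(2) By (1), the twist about $\partial D'$ is the identity on the image of $P_D$, and no $\xi_{m'}$ is equal to $1$.

(3) The braid $k$ commutes with $P_D$, and it acts trivially on $V/V_J$ by remark \ref{meshes}.
\end{proof}

\subsection{Weighted cancellation}\mbox{}\medskip

\begin{pro}\label{weighted}
Let $0=A_1\leqslant A_2\leqslant\cdots\leqslant A_M$ be integers such that $\sum_{j=1}^Mq^{2A_j}=0$ in $\K_0$. If $N\geqslant5M+A_M+10$, then the representation $\psi$ of subsection \ref{proj} is not faithful.
\end{pro}
\begin{proof}
We use the rungs $G_j$ and the rail $D$ of notation \ref{rungs}, with five marked points in $D$. Let $D'$ be the mirror image of $D$ in the horizontal axis, also with five marked points. For $1\leqslant j<M$, we put $n_j\geqslant0$ \emph{spacing points} on the horizontal axis between $G_j$ and $G_{j+1}$. The numbers $n_j$ will be chosen below, with sum $A_M$. The remaining marked points are placed far to the right.

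By \cite{B1} and lemma \ref{topo}~(1), there are Burau-trivial braids $k$, $k'$ and $g_1$ that fill $D$, $D'$ and $G_1$ respectively. Set $g=g_1\cdots g_M$. By lemma \ref{topo}~(2), we may assume that $g(D)$ overlaps $D'$. Parts (2) and (3) of lemma \ref{scalars} give $(\psi(g_i)-1)(\psi(g_j)-1)=0$ for $i\neq j$, and $P_{D'}P_D=0$. Hence
$$P_{D'}\psi(g)P_D=\sum_{j=1}^MT_j,\qquad\text{where }T_j=P_{D'}(\psi(g_j)-1)P_D.$$

To compare $T_j$ and $T_{j+1}$, let $c$ be the braid given by the following motion.
\begin{itemize}
\item Raise the upper points of $G_{j+1}$ by $3$ and lower its lower points by $3$. Move the $n_j$ spacing points vertically to height $-5$.
\item Translate $G_j$ onto $G_{j+1}$.
\item Move the former points of $G_{j+1}$ horizontally to abscissa $j$, and then back to their initial heights. Move the spacing points back to the axis.
\end{itemize}
Define $c'$ in the same way, with height $5$ in place of $-5$. Both braids conjugate $g_j$ to $g_{j+1}$.

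In the motion $c$, each moving point stays above the strip of heights $[1,2]$ or stays below it. So the total winding number around $D$ is zero, and $\psi(c)^{-1}P_D=P_D$. In the same way, $P_{D'}\psi(c')=P_{D'}$.

Now perform $c$ and then $c'$ backwards, and follow this motion in the frame that moves with $G_j$. The change of frame is a contractible loop of translations, so the braid is still $c'^{-1}c$. In this frame $G_j$ is fixed and no other point enters it. Each of the $n_j$ spacing points passes below $G_j$ from right to left and returns above it. Every other point retraces its path. By lemma \ref{scalars}~(1), the braid $c'^{-1}c$ acts on the image of $P_{G_j}$ by $q^{2\epsilon n_j}$, where the sign $\epsilon$ depends only on the orientation conventions. That image contains the image of $\psi(g_j)-1$. Therefore
\begin{align*}
T_{j+1}&=P_{D'}\,\psi(c)\,(\psi(g_j)-1)\,\psi(c)^{-1}P_D\\
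&=P_{D'}\,\psi(c'^{-1}c)\,(\psi(g_j)-1)\,P_D=q^{2\epsilon n_j}\,T_j.
\end{align*}

If $\epsilon=1$, we take $n_j=A_{j+1}-A_j$. If $\epsilon=-1$, we take the same numbers in the reverse order. In both cases $\sum_jT_j$ is a multiple of $\sum_jq^{2A_j}$, so $P_{D'}\psi(g)P_D=0$. By lemma \ref{scalars}~(3), this gives
$$(\psi(k')-1)(\psi(gkg^{-1})-1)=0.$$
The group $\langle gkg^{-1},k'\rangle$ is free of rank two by lemma \ref{topo}~(3), and its image is solvable by lemma \ref{solv}~(1).
\end{proof}

\begin{thm}\label{order}
Let $\m R$ be an integral domain and let $q\in\m R^\times$. Assume that the subring $\Z[q]$ of $\m R$ cannot be made a totally ordered ring. Then there is an integer $N_0$ such that, for every $N\geqslant N_0$ and every $\m f\in\m R$, the LK-representation of type $A_{N-1}$ with parameters $q$ and $\m f$ is not faithful on $B^+$. If $\m R$ has characteristic $p>0$, one can take $N_0=5p+10$.
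\end{thm}
\begin{proof}
We first find a relation as in proposition \ref{weighted}. In characteristic $p$, take $M=p$ and all the $A_j$ equal to $0$. In characteristic zero, the assumption implies that $q$ is algebraic and has no real conjugate. So the minimal polynomial $Q$ of $q^2$ is positive on $[0,\infty)$. By P\'olya's theorem \cite{Po}, the polynomial $(1+X)^rQ(X)$ has positive coefficients for large $r$. Clearing denominators and evaluating at $q^2$ gives the relation.

We now apply proposition \ref{weighted} to the field of fractions $\K_0$ of $\Z[q]$. Write a non-trivial element of the kernel as $b^{-1}b'$ with $b,b'\in B^+$. Then $b\neq b'$, and $\psi(b)=\psi(b')$ is an equality of matrices over $\Z[q^{\pm1}][x]$. It remains true after the specialization $x\mapsto\m f$.
\end{proof}

\begin{exa}
If $q^2=-1$, we can take $M=2$ and $A_2=1$, so that $N_0=21$. The theorem applies to every complex root of unity other than $\pm1$. By contrast, if $q$ is an algebraic number with a conjugate in $(0,1)$ and $\m f$ is an indeterminate, then the criterion gives faithfulness for all $N$.
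\end{exa}

\section{The affine case}\label{aff}

In this section $\G=\tilde A_{N-1}$ with $N\geqslant14$, and $I=\{0,\ldots,N-1\}$. We fix an ordered field $\K_0$ and $q\in\K_0$ with $0<q<1$, and we set $\m R=\K_0[x]$. Representations of the group $B$ are taken over $\K_0(x)$.

By \cite[3.4 and 3.5]{Ca}, the LK-families over $\m R$ are in bijection with the sequences $(\m f_r)_{r\in\N}\in\m R^\N$, and a family takes its values in $x\m R$ if all the $\m f_r$ lie in $x\m R$. We only need the following features of this bijection. Let $\theta=\a_1+\cdots+\a_{N-1}=\delta-\a_0$. Then $\m f_0=\m f$, the element $f_0(e_\theta)$ is determined by $\m f_0$ and $\m f_1$, and $\m f_2=f_0(e_{\delta+\a_0})$.

\begin{thm}\label{affine}
Let $\m f_0=x$, and choose arbitrary elements $\m f_r\in x\m R$ for $r\neq0,2$. Then there exists $\m f_2\in x\m R$ such that the corresponding LK-representation is faithful on $B^+$ and is not faithful on $B$.
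\end{thm}

Faithfulness on $B^+$ holds for every $\m f_2\in x\m R$, by the criterion. The second assertion is proved in the next three subsections.

\begin{nota}
We set
$$J=\{5,\ldots,N-2\},\quad J'=\{0,1,2,3\},\quad L=\{1,\ldots,N-3\},\quad h=\D_L^2\,\s_{N-1}^2.$$
Note that $h$ commutes with $\s_j$ for every $j\in L$. We also set $Q(X)=(X-1)(X+q)$. The map $Q(\p_0)$ multiplies $e_{\a_0}$ by $-q$ and annihilates the other basis elements. Hence $Q(\psi_0)(v)=\ell(v)\,e_{\a_0}$ for all $v\in V$, where
$$\ell=f_0\p_0+(x-a)f_0-q\,e_{\a_0}^\star$$
and $e_{\a_0}^\star$ is the coordinate form of index $\a_0$.
\end{nota}

\subsection{A braid acting with finite rank}\mbox{}\medskip

\begin{lem}\label{finiterank}
There is a non-trivial pure braid $k\in B_J\simeq\Br_{N-5}$, of exponent sum zero, that acts trivially on $V/V_J$.
\end{lem}
\begin{proof}
The subsets $\{5,6,7,8\}$ and $\{9,10,11,12\}$ of $J$ correspond to two $5$-discs with exactly one common marked point, and these discs overlap. Let $k_1$ and $k_2$ be Burau-trivial braids that fill them. Set $S_1=[5,9]$ and $S_2=[9,13]$.

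We work in $V/V_J$ and use remark \ref{meshes}. The map $\psi(k_i)-1$ annihilates $e_\a$ unless both indices of $\a$ lie in $S_i$. Its image is contained in the span of the $e_\a$ with both indices in $S_i$. No root has both indices in $S_1\cap S_2=\{9\}$. So the product of the two maps is zero in either order, and $k=[k_1,k_2]$ acts trivially. By lemma \ref{topo}~(3), $k\neq1$.
\end{proof}

\subsection{Choice of the LK-family}\mbox{}\medskip

\begin{lem}\label{tune}
There exists $\m f_2\in x\m R$ such that $\ell(\psi(h)e_{\a_{N-2}})=0$.
\end{lem}
\begin{proof}
The set $I\setminus\{0\}$ is connected and spherical. So $v=\psi(h)e_{\a_{N-2}}$ is a combination of the $e_\a$ with $\a\in\Phi^+_{I\setminus\{0\}}$, whose coefficients lie in $\m R$ and do not depend on $\m f_2$.

If such a root $\a$ is different from $\theta$, then $\a$ and $\a_0$ belong to a proper connected parabolic subsystem, which is spherical. So $\ell(e_\a)$ lies in $x\m R$ and does not depend on $\m f_2$. Since $s_0(\theta)=\delta+\a_0$, we also have $\ell(e_\theta)=\m f_2+xf_0(e_\theta)$. Hence
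$$\ell(v)=\gamma\,\m f_2+\eta,$$
where $\gamma$ is the coefficient of $e_\theta$ in $v$, and $\eta\in x\m R$ does not depend on $\m f_2$. It suffices to show that $\gamma\in\K_0^\times$.

Set $L'=L\cup\{N-1\}$. We can compute $\gamma$ in $V/V_{L'}$, where the $\psi_j$, $j\in L'$, have non-negative entries in $\K_0$. Write $h=h_1^2$ with $h_1=\D_L\s_{N-1}$. For $j\in L'$ we have $(\a_{N-2}|\a_j)\leqslant0$, so $e_{\a_{N-2}}$ has a positive coefficient in $\psi_j(e_{\a_{N-2}})$. It therefore has a positive coefficient in $\psi(h_1)e_{\a_{N-2}}$.

Next, $e_{s_j(\a)}$ has a positive coefficient in $\psi_j(e_\a)$ for every $\a\notin\Phi^+_{L'}$. The image of $h_1$ in the Coxeter group sends $\a_{N-2}=\varepsilon_{N-2}-\varepsilon_{N-1}$ to $\varepsilon_1-\varepsilon_N=\theta$. So $e_\theta$ also has a positive coefficient in $\psi(h_1)e_{\a_{N-2}}$. Together these two facts give $\gamma>0$.
\end{proof}

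From now on $\m f_2$ has this value, and we set $U=\psi(h)(V_J)$.

\begin{lem}\label{trivialU}
Every Burau-trivial element of $B_{J'}\simeq\Br_5$ acts trivially on $U$.
\end{lem}
\begin{proof}
We first show that $\ell$ vanishes on $U$. Set $\ell'=\ell\circ\psi(h)$ and $J_0=J\setminus\{N-2\}$. For $j\in J_0$, the map $\psi_j$ commutes with $\psi_0$ and with $\psi(h)$, and it fixes $e_{\a_0}$. So $\ell'\psi_j=\ell'$. Since $\psi_j(e_{\a_j})=xe_{\a_j}$, we get $\ell'(e_{\a_j})=0$, and $\ell'$ vanishes on $V_{J_0}$ by lemma \ref{cyclic}.

The other roots of $\Phi_J^+$ are the $\b_j=\a_j+\cdots+\a_{N-2}$ with $j\in J$. We have $\ell'(e_{\b_{N-2}})=0$ by lemma \ref{tune}. For $j\in J_0$, we have $\psi_j(e_{\b_{j+1}})\equiv ae_{\b_{j+1}}+e_{\b_j}$ modulo $V_{J_0}$. By descending induction, $\ell'(e_{\b_j})=0$ for all $j\in J$.

Now fix $v\in U$. We have just shown that $Q(\psi_0)v=0$. The maps $\psi_1$, $\psi_2$ and $\psi_3$ fix $v$, since they commute with $\psi(h)$ and are the identity on $V_J$ by lemma \ref{cyclic}. Set $v_0=v$ and $v_{i+1}=\psi_i(v_i)$ for $0\leqslant i\leqslant3$.

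Let $j\in J'$. If $j>i$, then $\s_j$ commutes with $\s_{i-1}\cdots\s_0$. If $j\leqslant i-2$, then $\s_j\s_{i-1}\cdots\s_0=\s_{i-1}\cdots\s_0\s_{j+1}$. So $\psi_j(v_i)=v_i$ whenever $j\neq i-1,i$. For $0\leqslant i\leqslant2$, the braid relation then gives
$$Q(\psi_{i+1})v_{i+1}=Q(\psi_{i+1})\psi_i\psi_{i+1}v_i=\psi_i\psi_{i+1}Q(\psi_i)v_i.$$
By induction $Q(\psi_i)v_i=0$ for $0\leqslant i\leqslant 3$, that is, $\psi_i(v_{i+1})=av_{i+1}+qv_i$.

These relations say that the vectors $q^{-i}v_i$, taken in the reverse order, span a quotient of the Burau module of $B_{J'}$. This quotient contains $v$.
\end{proof}

\subsection{Proof of theorem \ref{affine}}\mbox{}\medskip

Place $N$ marked points $1,\ldots,N$ on a circle, and one more at its center. We send $\s_i$ to the half-twist along the arc of the circle from $i$ to $i+1$, with indices taken modulo $N$. This defines a homomorphism $B\to\Br_{N+1}$. For a proper connected subset $S$ of $I$, let $D_S$ be a thin neighbourhood of the union of the corresponding arcs. The homomorphism identifies $B_S$ with $B_{D_S}$.

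The discs $D_J$ and $D_{J'}$ are disjoint; their marked points are $5,\ldots,N-1$ and $N,1,\ldots,4$. The discs $D_L$ and $D_{\{N-1\}}$ are disjoint too; their marked points are $1,\ldots,N-2$ and $N-1,N$. Each of the first two discs overlaps each of the last two, because their sets of marked points are neither disjoint nor nested.

The image of $h$ is the product of the Dehn twists about $C_1=\partial D_L$ and $C_2=\partial D_{\{N-1\}}$. Since $\partial D_J$ and $\partial D_{J'}$ are disjoint, the formula for the geometric intersection number after a multitwist \cite[Prop.~3.4]{FM} gives
$$i\big(h(\partial D_J),\partial D_{J'}\big)=\sum_{s=1}^2 i(C_s,\partial D_J)\,i(C_s,\partial D_{J'})>0.$$
So $h(D_J)$ overlaps $D_{J'}$.

By lemmas \ref{finiterank} and \ref{topo}~(1), some $k\in B_J$ fills $D_J$ and acts trivially on $V/V_J$. Let $k'\in B_{J'}$ be a Burau-trivial braid that fills $D_{J'}$. By lemma \ref{topo}~(3), the images of $hkh^{-1}$ and $k'$ in $\Br_{N+1}$ generate a free group of rank two. So these two elements generate a free group of rank two in $B$.

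On the other hand, the image of $\psi(hkh^{-1})-1$ is contained in $U$, and $k'$ acts trivially on $U$ by lemma \ref{trivialU}. By lemma \ref{solv}~(1), the image of this free group under $\psi$ is solvable. Hence $\psi$ is not faithful on $B$. \qed

\subsection{Final remarks}\label{final}\mbox{}\medskip

Theorem \ref{main} does not show that $\Br_N$ is non-linear in characteristic $p$. Each step of the induction uses new strands, so the method says nothing about representations whose degree is comparable to $N$.

Theorem \ref{order} is not a full converse of the criterion. For instance, neither statement applies when $q$ is a negative rational number.

Finally, theorem \ref{affine} shows that the assumptions of the criterion do not imply faithfulness on the group. It does not decide the case of a generic LK-family, nor that of the particular family constructed by Paris in \cite{P}. We have not settled the linearity of general Artin-Tits groups either; their word problem was recently solved by other methods \cite{O}.

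\begin{thebibliography}{GHP}

\bibitem[B1]{B1} S. Bigelow, \emph{The Burau representation is not faithful for $n=5$.} Geom. Topol. \textbf{3} (1999), 397--404.

\bibitem[B2]{B2} S. Bigelow, \emph{Braid groups are linear.} J. Amer. Math. Soc. \textbf{14} (2001), 471--486.

\bibitem[Bu]{Bu} J. O. Button, \emph{Aspects of non positive curvature for linear groups with no infinite order unipotents.} Groups Geom. Dyn. \textbf{13} (2019), 277--292.

\bibitem[Ca]{Ca} A. Castella, \emph{On (twisted) Lawrence-Krammer representations.} arXiv:0803.1115.

\bibitem[Ca2]{Ca2} A. Castella, \emph{Twisted Lawrence-Krammer representations.} arXiv:1711.09860.

\bibitem[CW]{CW} A. M. Cohen, D. B. Wales, \emph{Linearity of Artin groups of finite type.} Israel J. Math. \textbf{131} (2002), 101--123.

\bibitem[CL]{CL} D. Cooper, D. D. Long, \emph{A presentation for the image of $\mathrm{Burau}(4)\otimes Z_2$.} Invent. Math. \textbf{127} (1997), 561--570.

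\bibitem[Di]{Di} F. Digne, \emph{On the linearity of Artin braid groups.} J. Algebra \textbf{268} (2003), 39--57.

\bibitem[FM]{FM} B. Farb, D. Margalit, \emph{A primer on mapping class groups.} Princeton University Press, 2012.

\bibitem[GHP]{GHP} O. Geneste, J.-Y. H\'ee, L. Paris, \emph{Root systems, symmetries and linear representations of Artin groups.} arXiv:1804.07519.

\bibitem[GL]{GL} E. A. Gorin, V. Ya. Lin, \emph{Algebraic equations with continuous coefficients and some problems of the algebraic theory of braids.} Math. USSR-Sb. \textbf{7} (1969), 569--596.

\bibitem[H]{H} J.-Y. H\'ee, \emph{Une d\'emonstration simple de la fid\'elit\'e de la repr\'esentation de Lawrence-Krammer-Paris.} J. Algebra \textbf{321} (2009), 1039--1048.

\bibitem[Iv]{Iv} N. V. Ivanov, \emph{Subgroups of Teichm\"uller modular groups.} Transl. Math. Monogr. \textbf{115}, Amer. Math. Soc., 1992.

\bibitem[KP]{KP} R. P. Kent IV, D. Peifer, \emph{A geometric and algebraic description of annular braid groups.} Internat. J. Algebra Comput. \textbf{12} (2002), 85--97.

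\bibitem[K]{K} D. Krammer, \emph{Braid groups are linear.} Ann. of Math. \textbf{155} (2002), 131--156.

\bibitem[L]{L} R. J. Lawrence, \emph{Homological representations of the Hecke algebra.} Comm. Math. Phys. \textbf{135} (1990), 141--191.

\bibitem[LM]{LM} C. J. Leininger, D. Margalit, \emph{Two-generator subgroups of the pure braid group.} Geom. Dedicata \textbf{147} (2010), 107--113.

\bibitem[LP]{LP} D. D. Long, M. Paton, \emph{The Burau representation is not faithful for $n\geq6$.} Topology \textbf{32} (1993), 439--447.

\bibitem[MM1]{MM1} H. Masur, Y. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity.} Invent. Math. \textbf{138} (1999), 103--149.

\bibitem[MM2]{MM2} H. Masur, Y. Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure.} Geom. Funct. Anal. \textbf{10} (2000), 902--974.

\bibitem[Mo]{Mo} J. A. Moody, \emph{The Burau representation of the braid group $B_n$ is unfaithful for large $n$.} Bull. Amer. Math. Soc. \textbf{25} (1991), 379--384.

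\bibitem[O]{O} OpenAI, \emph{Parabolic intersections in Artin groups.} Preprint (2026), github.com/openai/math.

\bibitem[P]{P} L. Paris, \emph{Artin monoids inject in their groups.} Comment. Math. Helv. \textbf{77} (2002), 609--637.

\bibitem[Po]{Po} G. P\'olya, \emph{\"Uber positive Darstellung von Polynomen.} Vierteljschr. Naturforsch. Ges. Z\"urich \textbf{73} (1928), 141--145.

\bibitem[RW]{RW} O. Randal-Williams, N. Wahl, \emph{Homological stability for automorphism groups.} Adv. Math. \textbf{318} (2017), 534--626.

\end{thebibliography}

\end{document}
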